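# Veselago medium and Veselago lens made from a dielectric of arbitrarily low contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-dimensional photonic crystal made from any lossless non-magnetic dielectric, however close its permittivity is to unity, can scatter propagating s-waves as a homogeneous slab with any prescribed negative $\epsilon$ and $\mu$. The two slabs have the same thickness, and the comparison includes phases, reflection and diffraction. The error can be made arbitrarily small at all angles at which waves enter the homogeneous slab, apart from an arbitrarily small set. For $\epsilon=\mu=-1$ this gives a Veselago lens that is matched to vacuum and forms a real image. A contrast of order $(\lambda/D)^{1/2}$ suffices for a lens of thickness $D$. The unit cell is large compared with the wavelength $\lambda$ and is built from chirped gratings.

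---

In 1968 Veselago [1] described the left-handed medium (LHM), whose permittivity $\epsilon$ and permeability $\mu$ are both negative. The phase of a wave in it runs against the flow of energy. A slab with $\epsilon=\mu=-1$ therefore undoes the propagation through an equal thickness of vacuum, without reflection. This is the Veselago lens.

Efros and Pokrovsky [2] argued that a non-magnetic dielectric photonic crystal (PC) is an LHM just below a band maximum at the $\Gamma$ point. They identified $\epsilon$ and $\mu$ by requiring that a PC slab act on outside waves as the homogeneous medium does. For a dielectric with $\epsilon_m=12$ a numerical fit gave $\epsilon=-1.2$, $\mu=-0.096$. Their lens was immersed in a hypothetical medium with the opposite parameters, and matching to a real medium was left open.

Many groups have found an index close to $-1$ in strongly modulated PCs [3,4], but the impedance depends on the angle and on the termination [5,6]. Śmigaj and Gralak [6] reduced the angle-averaged reflectance to 2.8% by numerical optimization at $\epsilon_m=10.6$. Markel and Tsukerman [7] found that square and triangular PCs cannot be homogenized in higher bands once large lateral wave numbers are included. The homogenization theorems that give negative $\mu$ need a contrast tending to infinity [8], and those that give both negative parameters use metallic or plasmonic components [9]. Weak lattices reverse diffraction only over limited ranges of angles [10]. We know of no earlier construction that reproduces an LHM slab to arbitrary accuracy at bounded contrast.

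Our main idea is to move each plane wave between diffraction orders, at depths that depend on its angle, so that it acquires the lateral shift of a negatively refracted ray. The tools are known: coupled waves in thick gratings [11], adiabatic passage and its use for permuting the levels of an ensemble [12], and control of delay by chirping [13]. Angle-dependent phases are also synthesized in spaceplates [14]. The particular difficulty here is that the required phase grows with the thickness of the device itself, so it cannot be reached just by adding layers.

We use the criterion of Ref. [2], with vacuum outside. In units $\omega/c_0=1$ the field $u=E_z$ obeys

$$\nabla^2u+\epsilon(\mathbf r)u=0. \tag{1}$$

A wave with lateral wave number $p$ has the normal wave number $\beta_0=(1-p^2)^{1/2}$ in vacuum. In the LHM it has $q=-(n^2-p^2)^{1/2}$, where $n^2=\epsilon\mu$. It propagates in both media if $|p|<p_c=\min(1,|n|)$.

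**Theorem.** *Let $\epsilon_m>1$, $\epsilon<0$, $\mu<0$, $\eta>0$ and an integer $N_0$ be given. There exist a PC of rods of permittivity $\epsilon_m$ in vacuum, with periods $D$ along $x$ and $d$ along $y$, and a set $\mathcal P\subset(-p_c,p_c)$ omitting measure less than $\eta$, with the following property. Let $N\le N_0$, and let any beam with lateral spectrum in $\mathcal P$ fall on the slab $0<x<ND$ from either side. Then the outgoing propagating waves differ from those of the homogeneous slab with parameters $\epsilon,\mu$ and thickness $ND$ by a field carrying at most the fraction $\eta$ of the incident power.*

*For $\epsilon=\mu=-1$ the same holds, with a fixed $d$ and every sufficiently large $D$, for a graded PC with $1\le\epsilon(\mathbf r)\le1+C(\eta,N_0)D^{-1/2}$.*

The lens follows at once. Take $\epsilon=\mu=-1$, $N=1$, and illuminate the slab with the propagating part of the field of a line source at $(-x_s,0)$, where $0<x_s<D$. Its power is uniform in angle, so a fraction $O(\eta^{1/2})$ lies outside $\mathcal P$. By energy conservation and the Schwarz inequality, the transmitted propagating field at every point is

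$$\frac{i}{4\pi}\int_{-\pi/2}^{\pi/2}e^{i[(x-x_0)\cos\theta+y\sin\theta]}\,d\theta+O(\eta^{1/4}),\qquad x_0=2D-x_s. \tag{2}$$

In the plane $x=x_0$, which lies outside the slab, this is the diffraction-limited image $(i/4)J_0(y)$.

We now construct the crystal. Fix an integer $M$, and put $b=1/M$, $d=2\pi M$. A Bloch wave with $\kappa\in I=[-b/2,b/2]$ is a sum of *channels* $u_m(x)e^{ip_my}$, where $p_m=\kappa+mb$. We start with a graded cell,

$$\epsilon(\mathbf r)=1+2g+V(x,y)+v(x),\qquad g=(\Lambda/D)^{1/2}, \tag{3}$$

and write $X=x/D$. The term $v$ equals a small constant $v_0$ in finitely many plates of unit thickness, placed at fixed values of $X$, and vanishes elsewhere. For $\epsilon=\mu=-1$ there are no plates and $v_0=0$. Inside the slab we use

$$\beta(p)=(1+2g-p^2)^{1/2},\qquad t(p)=p/\beta=-\beta'(p),$$

and $\beta_m,t_m$ denote their values at $p_m$. Thus $t$ is the slope of a ray.

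The term $V$ is a sum of gratings that we call *gates*. A gate between channels $j\ne l$, with $|j|,|l|<M$, is specified by a smooth function $\xi:I\to(0,1)$ with $\xi'\neq0$. It occupies the *window* $X\in\xi(I)$, where

$$V=2g\chi(X)\cos[D\Theta(X)+Gy],\qquad G=(l-j)b,\qquad \Theta'(\xi(\kappa))=\Delta(\kappa)\equiv\beta_l-\beta_j. \tag{4}$$

So the Bragg condition for a given $\kappa$ holds at the depth $\xi(\kappa)$. Since $\Delta'=t_j-t_l\ne0$, we have $\Theta''\neq0$. An additive constant in $\Theta$ remains free. We take $\chi(\xi(\kappa))=\chi_0(\kappa)$, where $\chi_0$ is a fixed smooth function with $0<\chi_0\le1$ inside $I$, vanishing to all orders at the ends.

The windows are disjoint from each other and from the plates, so $\epsilon(\mathbf r)\ge1$. The functions $\xi$ may depend on $D$, provided that they converge with all derivatives at the rate $O(D^{-1/2})$, and that the limiting gates satisfy the same conditions.

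In the next two lemmas $\Lambda$ and $\kappa$ are fixed, $v_0<|\kappa|<b/2$, and $D\to\infty$. Constants may depend on $\kappa$. For the propagating channels, $|p_m|<1$, we define amplitudes by

$$u_m=\beta_m^{-1/2}\sum_{\sigma=\pm}A_{m\sigma}e^{i\sigma\beta_mx},\qquad u_m'=i\beta_m^{1/2}\sum_{\sigma=\pm}\sigma A_{m\sigma}e^{i\sigma\beta_mx}.$$

We write $a=(m,\sigma)$, $\mathbf k_a=(\sigma\beta_m,p_m)$ and $e_a=\beta_m^{-1/2}e^{i\mathbf k_a\cdot\mathbf r}$.

**Lemma 1.** *For large $D$ the scattering problem for a fixed number of cells has a unique solution. Its scattering matrix differs by $o(1)$ from that of the following reduced system. The amplitudes are constant outside the windows and plates. A plate acts on each channel separately. In a gate the forward amplitudes obey*

$$A_l'=igw\,e^{i\phi}A_j+ig^2\lambda_lA_l,\qquad A_j'=igw\,e^{-i\phi}A_l+ig^2\lambda_jA_j, \tag{5}$$

*and $A_m'=ig^2\lambda_mA_m$ for $m\ne j,l$. Here $\phi=D\Theta-\Delta x$ and $w=\chi/(2\sqrt{\beta_j\beta_l})$. The $\lambda_m(X)$ are real, smooth, independent of the constant in $\Theta$, and convergent as $D\to\infty$. The backward system at $\kappa$ is the complex conjugate of the forward system at $-\kappa$, with $m\to-m$.*

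*Proof.* Let $u$ be a solution, $\|A\|=\sup_x|A(x)|$, and $u=u^{\rm pr}+u^{\rm ev}$ the splitting into propagating and evanescent channels. Outside the plates Eq. (1) gives exactly

$$A_a'=\tfrac{i}{2}\sigma_a\langle\bar e_aVu\rangle, \tag{6}$$

where the brackets denote the average over $y$.

We first eliminate $u^{\rm ev}$. It equals $K[(\epsilon(\mathbf r)-1)u]$, where $K$ acts on each evanescent channel by convolution with $e^{-\gamma_m|x|}/2\gamma_m$. Here $\gamma_m^2=p_m^2-1\ge2|\kappa|$. In the norm $\sup_x\|\cdot\|_{L^2_y}$ we therefore have $v_0\|K\|\le1/2$. Only $V$ couples different channels, so $u^{\rm ev}=O(g\|A\|)$. It follows that $A'=O(g\|A\|)$ outside the plates.

In a window, the plates and other windows contribute exponentially little to $u^{\rm ev}$. Freezing $A$, $\chi$ and $\mathbf Q=(\Theta',G)$ under the convolution gives

$$u^{\rm ev}=g\chi\sum_{a,\ \nu=\pm1}\frac{A_ae_a\,e^{i\nu(D\Theta+Gy)}}{|\mathbf k_a+\nu\mathbf Q|^2-1}+O(g^2\|A\|).$$

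The sum runs over the terms that lie in evanescent channels, so its denominators are at least $2|\kappa|$. Equation (6) becomes

$$A'=(gB_1+g^2B_2)A+O(g^3\|A\|).$$

Each matrix element $(a,a')$ is a sum of smooth functions of $X$ multiplied by

$$\exp\{i[(\mathbf k_{a'}-\mathbf k_a)_xx+\nu D\Theta]\},\qquad p_a=p_{a'}+\nu G. \tag{7}$$

Here $\nu=\pm1$ in $B_1$, and $\nu=0,\pm2$ in $B_2$.

A phase in $B_1$ is stationary only if $\mathbf k_a-\mathbf k_{a'}=\pm\mathbf Q$. A circle has at most two chords equal to a given nonzero vector, and they are antipodal. By Eq. (4), at $X=\xi(\kappa')$ one chord equal to $\mathbf Q$ joins the forward waves $j,l$ with Bloch number $\kappa'$. Hence only two pairs resonate: the forward pair $j,l$ at $X=\xi(\kappa)$, and the backward pair $-j,-l$ at $X=\xi(-\kappa)$. The same argument applies at $g=0$, so the derivatives of all other phases in $B_1$ stay away from zero.

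Let $B_r$ contain the elements of the two resonant pairs. Let $W$ be obtained from $B_1-B_r$ by dividing each element by $i$ times the derivative of its phase. Then $W'=B_1-B_r+O(1/D)$, and the substitution $A=(1+gW)\tilde A$ gives

$$\tilde A'=(gB_r+g^2B_3)\tilde A+O(g^3\|A\|),\qquad B_3=B_2+B_1W-WB_r.$$

The diagonal elements of $B_2$ and $B_1W$ contain no oscillating factor and are purely imaginary. Those of $WB_r$ vanish. This defines $i\lambda_a=(B_3)_{aa}$.

An off-diagonal term of $B_3$ has the form (7) with $\nu=0$ or $\pm2$. For $\nu=0$ its phase is $\pm2\beta_mx$. For $\nu=\pm2$ the derivative of its phase is a constant plus $\nu\Theta'(X)$, which is smaller than $\zeta$ in modulus only on an $X$-interval of length $O(\zeta)$. We split off that interval by a smooth cutoff. Its part of the term has integral $O(g^2D\zeta)=O(\Lambda\zeta)$. The rest is removed by a second substitution $1+g^2W_2$ of the same kind, with a remainder $O_\zeta(g^3)$.

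Since $g^3D\to0$ and $\zeta$ is arbitrary, all discarded terms have total integral $o(\|A\|)$. What remains is the reduced system. All these steps commute with complex conjugation of Eq. (1), which gives the statement about backward waves.

In the gates the reduced evolution is unitary and does not mix the two directions. The plates conserve flux. So the reduced transfer matrix $\mathcal T(x)$ conserves flux, and it and its inverse are bounded independently of $D$ and $\Lambda$. Variation of constants gives

$$A(x)=\mathcal T(x)A(0)+o(\|A\|).$$

The steps $2g$ at the faces change the amplitudes by only $O(g\|A\|)$. Flux conservation gives $\mathcal T_{--}^\dagger\mathcal T_{--}\ge1$ for the backward block. We can therefore solve for $A_-(0)$ and bound $\|A\|$ by a constant times the incident amplitude. This proves uniqueness and the error estimate. Existence follows from the Fredholm alternative. ∎

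Next we find the action of one gate. Its phase is needed to accuracy $o(1)$, although the phase itself is of order $D$.

**Lemma 2.** *Up to an error $O(1/\Lambda)+o(1)$, a gate exchanges $A_j$ and $A_l$ and multiplies them by*

$$\exp\{\pm iD[\Theta(\xi)-\Delta\,\xi]+i\psi_1\ln D+i\psi_0\}, \tag{8}$$

*with $\xi=\xi(\kappa)$ and the upper sign for $j\to l$. Every other forward amplitude is multiplied by a factor $e^{i\psi_0}$. For each channel $\psi_1(\kappa)$ is smooth on $I$ and $\psi_0(\kappa)$ is measurable. They depend on $\Lambda$ and on the limiting gate, but not on $D$ or on the constant in $\Theta$.*

*Proof.* We remove the diagonal terms by the factors $\exp(i\Lambda\int\lambda_m\,dX)$, which have limits. This settles the other channels and adds $\Lambda\int(\lambda_j-\lambda_l)\,dX$ to $\phi$. The new $\phi$ has one stationary point. Its value there is $\phi_s=D[\Theta(\xi)-\Delta\xi]$ plus a convergent term.

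Let $z=\phi'(x)$. With $\mathbf c=(e^{i\phi/2}A_j,\ e^{-i\phi/2}A_l)$, Eq. (5) reads

$$\mathbf c'=i\begin{pmatrix}z/2&gw\\ gw&-z/2\end{pmatrix}\mathbf c.$$

The eigenvalues are $\pm\Omega/2$, where $\Omega=(z^2+4g^2w^2)^{1/2}$. The eigenvectors are real and are turned through the angle $\alpha/2$, where $\tan\alpha=2gw/z$.

In this basis, one integration by parts bounds the deviation from adiabatic evolution by a constant times

$$\sup\frac{|\alpha'|}{\Omega}+\int\Big|\Big(\frac{\alpha'}{\Omega}\Big)'\Big|\,dx+\int\frac{\alpha'^2}{\Omega}\,dx. \tag{9}$$

Since $w>0$ at the crossing, $\Omega^2\ge{\rm const}\,(z^2+g^2)$. Also $|dz/dx|$ is of order $1/D$, $\alpha'=O(g/D\Omega^2)$, and $(\alpha'/\Omega)'=O(g/D^2\Omega^4)$. Integrating over $z$ shows that each term in (9) is $O(1/Dg^2)=O(1/\Lambda)$.

At the ends of the window $w=0$, and $z$ has opposite signs, so the channels are exchanged. Suppose that $z$ increases. Restoring the factors $e^{\pm i\phi/2}$, we find, apart from constant signs, the phase $\phi_s-E$ for $j\to l$ and the opposite phase for $l\to j$, where

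$$E=\frac12\int(\Omega-|z|)\,dx=\frac D2\int\Big[\sqrt{z^2+4g^2w^2}-|z|\Big]J\,dz,\qquad J=\frac1D\Big|\frac{dx}{dz}\Big|.$$

If $z$ decreases, $E$ enters with the other sign.

On a fixed interval $|z|<z_0$, replace $w,J$ by their values $w_0,J_0$ at $z=0$. That part of the integral becomes

$$\Lambda w_0^2J_0\big[\ln D+1+\ln(z_0^2/\Lambda w_0^2)\big]+o(1).$$

The function $\frac D2(\Omega-|z|)$ and its derivative with respect to $w$ are $O(\Lambda/|z|)$, while $w$ and $J$ are Lipschitz in $z$. The remaining integrand is therefore bounded, and it converges pointwise. Its integral has a limit.

Finally, $w_0^2J_0$ converges at the rate $O(D^{-1/2})$. This proves Eq. (8), with $\psi_1=\pm\Lambda w^2/|\Theta''|$ evaluated at $\xi(\kappa)$ in the limiting gate. ∎

Suppose that a wave enters in channel $m$, occupies channel $m(X)$ at depth $X$, and is finally returned to $m$. The leading term of its transmission phase is $D\Phi_m$, where

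$$\Phi_m(\kappa)=\beta_m+\sum\pm[\Theta(\xi)-\Delta\xi]$$

and the sum runs over the gates that transfer it. By Eq. (4), a transfer $j\to l$ contributes $(t_l-t_j)\xi$ to $\Phi_m'$. Summation by parts gives

$$-\Phi_m'(\kappa)=\int_0^1t_{m(X)}\,dX\equiv\bar t_m(\kappa). \tag{10}$$

The slope of the phase is thus the mean slope of the ray. We now show that all waves can be given exactly the required mean slope at the same time. Fix $p_0<p_c$, and call the channels with $|m|\le p_0M$ the *inputs*. Their number $L$ is of order $1/b$.

**Lemma 3.** *Let $f(p)$ be $0$, $q(p)$ or $q(p)/(1-b)$. Fix a sufficiently large $M$. Let $h_m(\kappa)$ be smooth functions that are $O(\ln D)$ with all their derivatives. For large $D$ there is a set of gates that returns every input to its own channel, with*

$$\Phi_m(\kappa)=f(p_m)+h_m(\kappa)/D\qquad\text{for all }\kappa\in I.$$

*The limiting gates do not depend on the $h_m$.*

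*Proof.* First put $g=0$ and $h_m=0$. The required slope is $s=-f'$. We divide $0<X<1$ into $L$ equal slots and assign the inputs to distinct channels in each slot.

If $f=0$ or $|n|\ge1$, then $s(p)=-\tau(p)t(p)+O(b)$, with $\tau$ even and $0\le\tau\le1$. Namely, $\tau=0$ or $\tau=\beta_0/|q|$. We put input $m$ in channel $-m$ for the first $\lfloor L(1+\tau(mb))/2\rfloor$ slots, and in channel $m$ for the rest. The inputs $m$ and $-m$ switch together, so they never collide.

In the remaining case $|n|<1$ we have $s(p)=t(-p/|n|)+O(b)$. We put input $m$ in channel $\lfloor-m/|n|\rfloor$ in every slot. These channels are distinct.

In both cases the slope averaged over the slots is $s+O(b)$. We now lower all the assigned channel numbers by an integer $c$, to be fixed independently of $b$. For small $b$ all channels in use have $|p|\le p_1$, with a fixed $p_1<1$.

Each change of assignment, including the initial one and the final return, is a product of transpositions of such channels. We perform them by gates with affine $\xi$, packed into an interval of length $L^{-2}$ at the slot boundary. These windows have total length $O(b)$. They change $\bar t_m$ by $O(b)$, and their values of $|\xi'|$ sum to $O(1)$.

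Since $1\le t'\le{\rm const}$ on these channels, the deficit $r_m=s(p_m)-\bar t_m$ satisfies

$$(c-C)b\le r_m\le C(c+1)b,\qquad |r_m'|\le C. \tag{11}$$

Here $C$ does not depend on $c$ or $b$ when $cb$ is small. Fix $c\ge4C$.

We remove the deficit by a short excursion into one steep spare channel, denoted by $*$, whose number is the integer nearest to $(1-\sqrt b)M$. Put $T=(4b)^{-1/4}$. As $b\to0$, for every channel $j$ used so far,

$$t_*-t_j=T(1+o(1)),\qquad t_*'=O(T^3),\qquad bT^2\to0.$$

Give each input its own slot. Let $X_m$ be the middle of that slot and $j$ the channel which the input occupies there. Insert two gates between $j$ and $*$, with

$$\xi_1=X_m+\frac{2C\kappa}{T},\qquad \xi_2=\xi_1+\ell(\kappa),\qquad \ell=\frac{r_m}{t_*-t_j}. \tag{12}$$

By Eq. (11), $|\ell'|\le(C+o(1))/T$, so $\xi_2'>0$. Next, $\ell\ge(3C-o(1))b/T$ exceeds the length $2Cb/T$ of the first window, so the two windows are disjoint. Finally, $\ell=O(b/T)=o(1/L)$, so both windows fit in the slot.

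No other input is transferred by these gates. The excursion increases $\bar t_m$ by exactly $r_m$. By Eq. (10), $\Phi_m-f(p_m)$ is now constant, and we cancel it by the free constant in $\Theta$ of the second gate.

All the required inequalities are strict. To restore $g$ and $h_m$, we keep all other functions $\xi$ and recompute $\ell$ from Eq. (12), with $s-h_m'/D$ in place of $s$. This changes $\ell$ and its derivatives by $O(g+D^{-1}\ln D)=O(D^{-1/2})$. ∎

We call such a set of gates a *stage*. After rescaling $X$, a stage fits in any fixed fraction of the cell. Let $D_s$ be its thickness. By Lemma 2 it multiplies input $m$ by

$$\exp\{i[D_sf(p_m)+h_m+\Psi_{1m}\ln D+\Psi_{0m}]\},$$

with an error $O(1/\Lambda)+o(1)$. Here $\Psi_{1m}$ is smooth, $\Psi_{0m}$ is measurable, and neither depends on $h_m$.

Let $\theta(p)$ be any even measurable function independent of $D$. Choose $h_m=-\Psi_{1m}\ln D+\tilde h_m$, where $\tilde h_m$ is smooth and approximates $\theta(p_m)-\Psi_{0m}$ in measure. The forward phase then approximates $D_sf+\theta$. Since this function is even, the last statement of Lemma 1 gives the opposite phase for the backward amplitude. Thus, with amplitudes referred to its two faces, the stage acts on each input as $R(D_sf+\theta)$, to any accuracy in measure. We use the notation

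$$R(\theta)=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad H(\rho)=\begin{pmatrix}\cosh\rho&\sinh\rho\\ \sinh\rho&\cosh\rho\end{pmatrix}.$$

For the homogeneous LHM slab, continuity of $u$ and $\mu^{-1}\partial_xu$ gives the transfer matrix

$$H(-\rho)R(qD)H(\rho),\qquad e^{2\rho}=\frac{q}{\mu\beta_0}>0. \tag{13}$$

Its $N$th power describes the thickness $ND$. For $\epsilon=\mu=-1$ we have $\rho=0$, and one stage with $f=q$, $\theta=0$ reproduces Eq. (13). In this case $1\le\epsilon(\mathbf r)\le1+4(\Lambda/D)^{1/2}$.

For other $\epsilon,\mu$ the plates supply the Fresnel reflection. We put each plate in the grating-free margin at the start of a stage. Relative to free propagation, its transfer matrix converges to an element of $SU(1,1)$. Every such element has the form $RH(\rho_0)R$, with suitable angles in the two factors $R$. For the plate,

$$\sinh\rho_0=\frac{v_0\sin\tilde\beta}{2\beta_0\tilde\beta},\qquad\tilde\beta=(\beta_0^2+v_0)^{1/2}.$$

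For $0<v_0<1$ this is bounded away from zero on the inputs.

The off-diagonal element of $H(\rho_0)R(\theta)H(\rho_0)$ is $\sinh2\rho_0\cos\theta$. Two plates, with rotations $R$ before, between and after them, therefore give any $H(\rho')$ with $|\rho'|\le2\rho_0$. Choose an integer $P$ with $|\rho|\le2P\rho_0$ on all inputs. Then each of $H(\pm\rho)$ is a product of $2P$ plates and rotations, whose angles are even measurable functions of $p$, independent of $D$.

So Eq. (13) is reproduced by $4P$ plates separating $4P+1$ stages. The central stage has thickness $(1-b)D$ and $f=q/(1-b)$. Each of the others has thickness $bD/4P$ and $f=0$. The total thickness is $D$.

The parameters are chosen in the following order:

1. Take $p_0$ close to $p_c$, and then $M$ large.
2. If plates are needed, take $v_0$ small compared with $b$ and with $\epsilon_m-1$. This fixes $P$ and the bound on $\mathcal T$ for $N_0$ cells.
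3. Take $\Lambda$ large.
4. Choose the functions $\tilde h_m$.
5. Take $D$ large.

Our estimates hold for almost every $\kappa$ with $|\kappa|>v_0$. Hence these choices make all errors as small as we wish on a set $\mathcal K\subset I$ of relative measure as close to one as we wish.

For $\kappa\in\mathcal K$, the transfer matrix of $N\le N_0$ cells is then close to a flux-conserving matrix that acts on each input as the $N$th power of (13) and does not couple the inputs to other channels. On a bounded set of flux-conserving transfer matrices the scattering matrix is a Lipschitz function, because $\|\mathcal T_{--}^{-1}\|\le1$. The scattering matrices are therefore close in operator norm on the inputs. Powers belonging to different $\kappa$ add. This proves the assertion for the graded crystal, with $\mathcal P=\{\kappa+mb:\ \kappa\in\mathcal K,\ |m|\le p_0M\}$.

It remains to pass to the given dielectric. Divide the cell into small rectangles. Replace the medium in each by vacuum and one rod of permittivity $\epsilon_m$, keeping the mean permittivity. This is possible when $v_0+4g<\epsilon_m-1$. As the rectangles shrink, the permittivity stays bounded and converges weakly to (3).

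The field obeys $u=u_{\rm inc}+\mathcal G[(\epsilon(\mathbf r)-1)u]$, where the outgoing Bloch Green operator $\mathcal G$ is compact on $L^2$ of one lateral period of the slab. Any bounded sequence of solutions therefore has a strongly convergent subsequence, whose limit solves the graded problem. An unbounded sequence, or a sequence of nonzero solutions without an incident wave, would after normalization give a nonzero graded solution without an incident wave. Lemma 1 excludes this. Hence the scattering matrices converge for each $\kappa\in\mathcal K$. By Egorov's theorem they converge uniformly after a set of arbitrarily small measure is removed. This completes the proof of the theorem. ∎

In summary, a dielectric PC can reproduce an LHM slab with any negative $\epsilon$ and $\mu$, and no threshold of contrast has to be exceeded. In particular, the Veselago lens can be matched to vacuum, which answers the question left in Ref. [2] for propagating waves.

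The result has definite limits. The parameters $\epsilon,\mu$ describe scattering by planar slabs of up to $N_0$ cells. They are not averages over a subwavelength cell, and nothing is claimed for evanescent incident waves, so there is no conflict with Ref. [7]. The design is for one frequency, and we have not estimated how fast $d$ and $D$ grow as $\eta\to0$. The proof uses the fact that a circle has at most two chords equal to a given vector. A sphere has a continuum of them, so the three-dimensional problem will need a different construction.

**References**

[1] V. G. Veselago, Sov. Phys. Usp. **10**, 509 (1968).

[2] A. L. Efros and A. L. Pokrovsky, Solid State Commun. **129**, 643 (2004); arXiv:cond-mat/0308611.

[3] M. Notomi, Phys. Rev. B **62**, 10696 (2000).

[4] R. Gajić, R. Meisels, F. Kuchar, and K. Hingerl, arXiv:cond-mat/0605031.

[5] T. Decoopman, G. Tayeb, S. Enoch, D. Maystre, and B. Gralak, Phys. Rev. Lett. **97**, 073905 (2006).

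[6] W. Śmigaj and B. Gralak, arXiv:1108.2173.

[7] V. A. Markel and I. Tsukerman, arXiv:1512.05148.

[8] G. Bouchitté, C. Bourel, and D. Felbacq, arXiv:1512.02463.

[9] Y. Chen and R. P. Lipton, arXiv:1111.3586; A. Lamacz and B. Schweizer, arXiv:1509.00708; see also G. W. Milton, arXiv:1001.2761.

[10] H. S. Eisenberg, Y. Silberberg, R. Morandotti, and J. S. Aitchison, Phys. Rev. Lett. **85**, 1863 (2000).

[11] H. Kogelnik, Bell Syst. Tech. J. **48**, 2909 (1969).

[12] C. Zener, Proc. R. Soc. A **137**, 696 (1932); Z. Leghtas, A. Sarlette, and P. Rouchon, arXiv:1012.5429; R. Robin, N. Augier, U. Boscain, and M. Sigalotti, arXiv:2003.05831.

[13] F. Ouellette, Opt. Lett. **12**, 847 (1987).

[14] O. Reshef *et al.*, arXiv:2002.06791; C. Guo, H. Wang, and S. Fan, Optica **7**, 1133 (2020).
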